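\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\eps}{\varepsilon}

\title{Cubical small cancellation groups are Helly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of a compact cubical presentation satisfying the small
cancellation condition $C(25)$, and in particular $C'(1/24)$, acts geometrically on a
Helly graph. No assumption is made on dimension, hyperbolicity, or walls in the
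relators. This answers a question of Chalopin, Chepoi, Genevois, Hirai, and Osajda,
and it implies that these groups are biautomatic and satisfy the Farrell--Jones
conjecture. The proof has two independent parts. We first thicken a median graph along
a family of gated subgraphs, in such a way that the result has a majority function. We
then show that the Helly property passes to quotients by rotations of angle at least five.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Helly graphs} are the graphs in which every family of pairwise intersecting balls
has a common vertex, and \emph{Helly groups} are the groups acting geometrically on
them~\cite{CCGHO}. They include hyperbolic groups~\cite{La,CCGHO}, groups acting
geometrically on median graphs (alias 1-skeleta of CAT(0) cube
complexes)~\cite{BaVdV,Ch}, finitely presented graphical $C(4)$--$T(4)$
groups~\cite{CCGHO}, Artin groups of type FC~\cite{HuOs}, and groups hyperbolic
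relative to Helly subgroups~\cite{OsVa}. Many Helly graphs arise by \emph{thickening},
that is, by turning each cell of a complex into a clique. Chepoi, Knauer, and
Marc~\cite[Section 6.3]{ChKnMa} did this for hypercellular graphs, a class of partial
cubes containing the median graphs. Their key observation is that the unit balls of the
thickening are gated in the original graph, and so inherit the Helly property of gated sets.

In this paper, we apply this idea to the cubical small cancellation theory of
Wise~\cite{Wi}. A \emph{cubical presentation} $\langle X\mid Y_1,\ldots,Y_k\rangle$
consists of a nonpositively curved cube complex $X$ and local isometries $Y_i\to X$. Its
group is $\pi_1X/\langle\langle \pi_1Y_1,\ldots,\pi_1Y_k\rangle\rangle$. It is
\emph{compact} if $X$ and all $Y_i$ are compact. The \emph{pieces} are the overlaps of a
relator with other relators and with carriers of hyperplanes not crossing it. Condition
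$C(p)$ says that no essential closed path in a relator is a concatenation of fewer than
$p$ pieces; it follows from the metric condition $C'(\frac1{p-1})$. Chalopin, Chepoi,
Genevois, Hirai, and Osajda asked whether, or when, cubical small cancellation groups
are (virtually) Helly~\cite[Problem 9.1]{CCGHO}.

So far, a positive answer was available when the group falls into one of the classes
listed above. If $\pi_1X$ is hyperbolic, then so is the group of a compact presentation
satisfying $C'(1/14)$, by Wise~\cite{Wi}, or just $C(14)$, by Arenas, Jankiewicz, and
Wise~\cite{ArJaWi}. If the relators carry suitable walls, then the group can be
cubulated~\cite{Wi,FuWi,JaWi}. Neither approach applies in general. On the one hand,
$\pi_1X$ can be any torsion-free cocompactly cubulated group. On the other hand, there
are infinite groups with property (T) satisfying arbitrarily strong small cancellation
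conditions~\cite{OlWi}. Without such extra hypotheses, Arenas~\cite{Ar} obtained
asphericity results under $C(9)$, and Arzhantseva and Hagen~\cite{ArHa} classified
geodesic triangles under $C'(1/144)$ and gave criteria for acylindrical hyperbolicity. To
our knowledge, it was not known whether any cubical small cancellation condition
implies biautomaticity.

We work with a group $F$ acting geometrically on a median graph, possibly with torsion.
The relators are replaced by a \emph{cone system}: an invariant family $\Y$ of convex
subgraphs, the \emph{cones}, together with subgroups $N_Y\le F$ acting cocompactly on
them; see Subsection~\ref{ss:cones}. Our main result is the following.

\begin{mtheorem}\label{A}
Let $F$ act geometrically on a median graph, let $(N_Y)_{Y\in\Y}$ be a cone system
satisfying $C(25)$, and let $N=\langle N_Y: Y\in\Y\rangle$. Then $F/N$ is a Helly group.
In particular, the group of a compact cubical presentation satisfying $C(25)$ or
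$C'(1/24)$ is Helly.
\end{mtheorem}

The constant does not depend on the dimension. We do not expect it to be optimal, but it
cannot be lowered to $6$ for cone systems. It follows from Theorem~\ref{A} that these
groups are biautomatic, have solvable conjugacy problem, and satisfy the Farrell--Jones
and coarse Baum--Connes conjectures (Corollary~\ref{cor:prop}).

Theorem~\ref{A} combines two results on graphs which need not be locally finite. Call a
graph \emph{finitely Helly} if every finite family of pairwise intersecting balls has a
common vertex. The first result replaces each cone by a single vertex.

\begin{mtheorem}\label{B}
Under the hypotheses of Theorem~\ref{A}, the group $F$ acts with finitely many orbits of
vertices on a finitely Helly graph $\Delta$. This graph has distinct vertices $K_Y$,
$Y\in\Y$, with $gK_Y=K_{gY}$ for all $g\in F$, such that:
\begin{itemize}
\item[(i)] every other vertex has finite degree and finite stabilizer, and $N_Y$ has
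finitely many orbits on the neighbors of $K_Y$;
\item[(ii)] if $K$ is a vertex and $n\in N_Y\setminus\{1\}$, then every path of length at
most $4$ from $K$ to $nK$ passes via $K_Y$.
\end{itemize}
\end{mtheorem}

The obvious thickening would join two vertices when any two hyperplanes separating them
cross each other or cross a common cone. Its unit balls are gated, as in~\cite{ChKnMa}.
(Metrics defined by such restricted chains of walls were studied in general by Petyt and
Zalloum~\cite{PeZa}.) However, one of its cliques can meet a cone in a product of many
pieces, and $C(p)$ does not prevent this product from wrapping around the relator. We
avoid this by letting each vertex record through which places it may leave the cones
containing it. All our constraints on these records involve two items at a time, so they
are preserved by majority vote.

A \emph{rotation system} on a graph $\Delta$ is an action of a group $N$ on $\Delta$,
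together with (possibly trivial) subgroups $N_x\le\Stab_N(x)$, one for each vertex $x$,
which generate $N$ and satisfy $gN_xg^{-1}=N_{gx}$ for all $g\in N$. The vertices of
$\Delta/N$ are the $N$-orbits, and two distinct orbits are adjacent if they contain
adjacent vertices. The second result concerns arbitrary Helly graphs.

\begin{mtheorem}\label{C}
Let $(N_x)$ be a rotation system on a finitely Helly graph $\Delta$. Suppose that
\begin{itemize}
\item[(R)] for every vertex $x$, every neighbor $y$ of $x$, and every
$n\in N_x\setminus\{1\}$, every path of length at most $4$ from $y$ to $ny$ passes via $x$.
\end{itemize}
Then $\Delta/N$ is finitely Helly, and $\Stab_N(x)=N_x$ for every vertex $x$.
\end{mtheorem}

Its proof adapts the windmills of Dahmani, Guirardel, and Osin~\cite{DaGuOs} from
hyperbolic spaces to Helly graphs, with gates taking the place of hyperbolicity. The
possibility of treating cubical presentations as rotating families was raised
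in~\cite[Introduction]{ArHa}. We use neither disc diagrams nor the local-to-global
characterization of Helly graphs.

\subsection*{Structure of the paper}
Section~\ref{s:prel} collects what we need about Helly graphs, median graphs, and cone
systems. In Section~\ref{s:thick} we construct the thickening and prove Theorem~\ref{B}.
Section~\ref{s:rot} contains the proof of Theorem~\ref{C}. In Section~\ref{s:groups} we
deduce Theorem~\ref{A} and its consequences. Section~\ref{s:concl} lists the questions
that remain open.

\section{Preliminaries}\label{s:prel}

\subsection{Helly graphs}
Graphs are simple and, unless stated otherwise, connected. We write $x\simeq y$ if $x$
and $y$ are equal or adjacent, and $B_r(v)$ for the ball of integer radius $r\ge0$ around
$v$. Thus $B_r(u)$ meets $B_s(v)$ if and only if $d(u,v)\le r+s$. A locally finite,
finitely Helly graph is Helly, since its balls are finite. An action on a graph is
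\emph{geometric} if the graph is locally finite, the vertex stabilizers are finite, and
there are finitely many orbits of vertices.

A \emph{majority function} on a graph is a ternary operation $m$ on its vertices such that
$m(x,x,y)=m(x,y,x)=m(y,x,x)=x$, and $m(x_1,x_2,x_3)\simeq m(y_1,y_2,y_3)$ whenever
$x_i\simeq y_i$ for all $i$. The \emph{clique graph} of a graph is the intersection graph
of its maximal cliques. The next lemma is essentially known~\cite{JaMiPo,BaPr}; we include
a proof because our cliques can be infinite.

\begin{lemma}\label{l:maj}
If $\Gamma$ has a majority function $m$, then its clique graph $\Delta$ is finitely Helly.
\end{lemma}

\begin{proof}
For maximal cliques $K_1,K_2,K_3$, the set $m(K_1\times K_2\times K_3)$ is a clique. Choose
a maximal clique $\mu(K_1,K_2,K_3)$ containing it. If two arguments equal $K$, then this
clique contains $K$, so it is $K$. If $x_i\in K_i\cap K_i'$ for all $i$, then
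$m(x_1,x_2,x_3)$ lies in both $\mu(K_1,K_2,K_3)$ and $\mu(K'_1,K'_2,K'_3)$. Hence $\mu$ is a
majority function on the connected graph $\Delta$.

If two arguments of $\mu$ lie in a ball $B_r(v)$ of $\Delta$, then so does its value: move
these two arguments to $v$ simultaneously in $r$ steps. Now take $k\ge3$ pairwise
intersecting balls. By induction on $k$, for $i=1,2,3$ some vertex $z_i$ lies in all of them
except possibly the $i$th one. Then $\mu(z_1,z_2,z_3)$ lies in all of them.
\end{proof}

The following criterion is in the spirit of the dismantling characterizations of Bandelt and
Pesch~\cite{BaPe}.

\begin{lemma}\label{l:dom}
A graph is finitely Helly if it satisfies the following condition:
\begin{itemize}
\item[(D)] if $d(o,x)=r\ge1$ and $A\subseteq B_1(x)\cap B_r(o)$ is finite, then some
$y\in B_{r-1}(o)$ satisfies $A\cup\{x\}\subseteq B_1(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
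We start with a stronger form of (D).

\begin{claim}\label{c:dom}
Let $s\ge1$ and $t\ge 0$, let $d(u,v)\le s+t-1$ and $x\in B_s(u)\cap B_t(v)$, and let
$A\subseteq B_1(x)\cap B_s(u)$ be finite. Then some $y\in B_{s-1}(u)\cap B_t(v)$ satisfies
$A\cup\{x\}\subseteq B_1(y)$.
\end{claim}

\begin{proof}
We use induction on $t$. If $d(u,x)<s$, take $y=x$; this covers the case $t=0$. Otherwise
pick $x'\simeq x$ in $B_{t-1}(v)$. The induction hypothesis, applied to $s+1$, $t-1$, the
vertex $x'$, and the set $\{x\}$, gives $y'\in B_s(u)\cap B_{t-1}(v)$ with $y'\simeq x$. Now
apply (D) to $u$, $x$, and $A\cup\{y'\}$.
\end{proof}

Let $B_{r_1}(v_1),\ldots,B_{r_k}(v_k)$ intersect pairwise. By induction, the first $k-1$ balls
have a common vertex $x$. Choose it so that $t=d(x,v_k)$ is minimal, and suppose that $t>r_k$.
For $i<k$ we have $r_i\ge1$, since otherwise $x=v_i\in B_{r_k}(v_k)$. Also
$d(v_i,v_k)\le r_i+t-1$. By Claim~\ref{c:dom}, there is $a_i\simeq x$ in
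$B_{r_i-1}(v_i)\cap B_t(v_k)$. Condition (D) for $v_k$, $x$, and $\{a_1,\ldots,a_{k-1}\}$
gives a vertex of $B_{t-1}(v_k)$ lying in the first $k-1$ balls, a contradiction.
\end{proof}

Call a nonempty set of vertices $W$ \emph{full} if every finite family of pairwise
intersecting balls, each meeting $W$, has a common vertex in $W$. This is a discrete version
of the externally hyperconvex sets of~\cite{ArPa}. Single vertices are full. We set
$W^+=\bigcup_{w\in W}B_1(w)$.

\begin{lemma}\label{l:full}
Let $W$ be a full set in a finitely Helly graph. Then $W^+$ is full. Moreover, if $c\in W^+$
and $A\subseteq B_1(c)\cap W^+$ is finite, then $A\cup\{c\}\subseteq B_1(w)$ for some $w\in W$.
\end{lemma}

\begin{proof}
Take finitely many pairwise intersecting balls meeting $W^+$. After their radii are increased
by one, they have a common vertex $w\in W$. Then $B_1(w)$ meets each of the original balls, so
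these have a common vertex in $B_1(w)\subseteq W^+$. For the second assertion, note that the
balls $B_1(a)$, $a\in A\cup\{c\}$, all contain $c$ and meet $W$.
\end{proof}

\subsection{Median graphs}
Let $M$ be a median graph. Each \emph{$\Theta$-class} of edges of $M$, that is, each hyperplane
of the associated cube complex, splits $M$ into two complementary convex \emph{halfspaces}. A
halfspace \emph{cuts} a set if both it and its complement meet the set. Every nonempty convex
set $Y$ is \emph{gated}: each vertex $x$ has a \emph{gate} $\pi_Y(x)\in Y$ with
$d(x,y)=d(x,\pi_Y(x))+d(\pi_Y(x),y)$ for all $y\in Y$. A \emph{door} of $Y$ is a halfspace
which is disjoint from $Y$ and contains a neighbor of a vertex of $Y$. In the terminology
of~\cite{ChKnMa}, its $\Theta$-class osculates $Y$. We use the following standard facts, in which
$Y$ and $Z$ are nonempty convex sets; see~\cite{Ch,VdV,Wi}.
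\begin{itemize}
\item[(M1)] If two of three vertices lie in a convex set, then so does their median. Hence the
median lies in a halfspace if and only if at least two of the three vertices do.
\item[(M2)] The map $\pi_Y$ preserves medians. If a halfspace $H$ cuts $Y$, then $x\in H$ if
and only if $\pi_Y(x)\in H$. So if $H$ also cuts a set $S$, then it cuts $\pi_Y(S)$.
\item[(M3)] If $Z$ meets $Y$, then $\pi_Y(Z)=Y\cap Z$; otherwise $Z$ is contained in a door of
$Y$. For a door $D$, the set $\pi_Y(D)$ consists of the vertices of $Y$ with a neighbor in $D$.
It is the intersection of $Y$ with the carrier of the hyperplane bounding $D$, and it is convex.
\item[(M4)] The size of a family of pairwise crossing $\Theta$-classes is at most the maximum
degree of $M$.
\end{itemize}

\subsection{Cone systems}\label{ss:cones}
Let $F$ act geometrically on $M$. A \emph{cone system} consists of an $F$-invariant set $\Y$ of
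nonempty convex subgraphs of $M$, forming finitely many orbits, and of nontrivial subgroups
$N_Y\le\Stab_F(Y)$, $Y\in\Y$. We require that $gN_Yg^{-1}=N_{gY}$ for all $g\in F$, and that
$N_Y$ has finitely many orbits of vertices in $Y$. Since vertex stabilizers are finite, $N_Y$
has finite index in $\Stab_F(Y)$.

The \emph{ports} of a cone $Y$ are its doors and the cones $Z\ne Y$ meeting $Y$. The
\emph{piece} of a port $a$ is the convex set $\pi_Y(a)$. The system satisfies $C(p)$ if, for all
$Y\in\Y$, $v\in Y$, and $n\in N_Y\setminus\{1\}$, no path from $v$ to $nv$ is a concatenation of
fewer than $p$ paths each contained in a piece of $Y$.

A compact cubical presentation satisfying $C(p)$, $p\ge2$, gives such a system. Take $F=\pi_1X$
and let $M$ be the 1-skeleton of $\widetilde X$. The cones are the elevations $\widetilde Y_i$ of
the non-simply connected relators, and the groups $N_Y$ are the corresponding conjugates of the
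$\pi_1Y_i$. Here we follow the usual convention that elevations of $Y_i$ with the same image are
identified and that $\pi_1Y_i$ is normal in the stabilizer of $\widetilde Y_i$, which allows proper
powers as relators. By (M3), our pieces are the contiguous cone-pieces and wall-pieces
of~\cite{Wi,ArJaWi}. Counting also non-contiguous pieces, as is often done, only makes $C(p)$ a
stronger hypothesis.

Join two ports of $Y$ when their pieces intersect, and let $\rho_Y$ be the distance in the
resulting graph, possibly infinite. Ports which intersect as subsets of $M$ are at distance at most
one. For a port $a$, let $Q_Y(a)$ be the convex hull of the pieces of all ports $b$ with
$\rho_Y(a,b)\le3$.

\begin{lemma}\label{l:ports}
Suppose that the cone system satisfies $C(25)$. Then:
\begin{itemize}
\item[(a)] every vertex lies in finitely many cones, and there is $L$ such that every piece has at
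most $L$ vertices;
\item[(b)] the sets $Q_Y(a)$ have uniformly bounded diameter, and each vertex of $Y$ lies in
$Q_Y(a)$ for only finitely many ports $a$;
\item[(c)] $\rho_Y(a,na)\ge25$ for every port $a$ of $Y$ and every $n\in N_Y\setminus\{1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The pairs $(v,Y)$ with $v\in Y$ form finitely many $F$-orbits, and vertex stabilizers are
finite. So the number of cones containing a vertex is uniformly bounded. A piece of $Y$ is
connected, so by $C(25)$ it contains at most one vertex of each $N_Y$-orbit.

(b) A vertex of $Y$ lies in the pieces of boundedly many ports, since these correspond to edges or
cones containing it. Hence $Q_Y(a)$ is the convex hull of a connected set of bounded size. Every
halfspace cutting the hull cuts this set, which bounds the diameter. The second assertion follows
because $Q_Y(a)$ contains the piece of $a$ and $M$ is locally finite.

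(c) If $a=na$, then the piece of $a$ contains some $v$ together with $nv$, which is excluded.
Otherwise, let $a=a_0,a_1,\ldots,a_k=na$ be a path of ports, and pick
$v\in\pi_Y(a_0)\cap\pi_Y(a_1)$. Then $v$ is joined to $nv\in\pi_Y(a_k)$ through the pieces of
$a_1,\ldots,a_k$, whence $k\ge25$.
\end{proof}

\section{Thickening of a cone system}\label{s:thick}

In this section we prove Theorem~\ref{B}. We fix a cone system satisfying $C(25)$.

\subsection{Close vertices and exits}
Two vertices $u,u'$ of $M$ are \emph{close}, written $u\approx u'$, if for any two disjoint,
non-complementary halfspaces $H\ni u$ and $H'\ni u'$, some cone meets both $H$ and $H'$. Vertices
which are equal, adjacent, or contained in a common cone are close.

\begin{lemma}\label{l:close}
\begin{itemize}
\item[(a)] If $u_i\approx u_i'$ for $i=1,2,3$, then the median $u$ of $u_1,u_2,u_3$ is close to the
median $u'$ of $u'_1,u'_2,u'_3$.
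\item[(b)] Close vertices which lie in no common cone are at uniformly bounded distance.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u\in H$ and $u'\in H'$, then by (M1) there is an index $i$ with $u_i\in H$ and
$u_i'\in H'$.

(b) Let $u\approx u'$ lie in no common cone. Consider the $d(u,u')$ halfspaces containing $u'$ but
not $u$. If two of them are incomparable by inclusion, then their $\Theta$-classes cross. By (M4) and
Dilworth's theorem, it suffices to bound the length of a chain
$H_1\supsetneq\cdots\supsetneq H_k$ of such halfspaces. Let $k\ge2$. Some cone $Y$ meets both
$M\setminus H_1$ and $H_k$, so every $H_j$ cuts $Y$. By symmetry we may assume that $u\notin Y$. Let
$D$ be a door of $Y$ containing $u$.

If $H_j$ meets $D$, then it cuts $D$, and hence cuts the piece $\pi_Y(D)$ by (M2). This happens for at
most $L$ indices $j$. Suppose that some $H_j$ is disjoint from $D$. Then so is $H_k$. The halfspaces
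$D$ and $H_k$ are not complementary, because $H_k$ cuts $Y$ and $D$ does not. So some cone $Z$ meets
both of them, and $Z\ne Y$. Every $H_j$ disjoint from $D$ cuts $Z$, and hence cuts $\pi_Y(Z)$, which is
contained in a piece by (M3). Consequently, $k\le2L$.
\end{proof}

For a port $a$, set $\eps(a)=0$ if $a$ is a door and $\eps(a)=1$ if $a$ is a cone. For ports $a,b$ of
$Y$ and a cone $Z$ which is a port of $Y$, set
\[
\delta_Y(a,b)=\rho_Y(a,b)-\eps(a)-\eps(b),\qquad U_Y(Z)=\{a:\rho_Y(a,Z)\le1+\eps(a)\}.
\]
Any two ports $a,b\in U_Y(Z)$ satisfy $\delta_Y(a,b)\le2$.

The \emph{exits} of a vertex $u$ at $Y$ are the doors of $Y$ containing $u$, together with the ports of
$Y$ which are cones and meet such a door. We denote the set of exits by $\Ex_Y(u)$. It is empty if and
only if $u\in Y$. Every exit $a$ is at $\rho_Y$-distance at most $\eps(a)$ from a door containing $u$.
For $u\notin Y$, set
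\[
\Op_Y(u)=\{b:\delta_Y(a,b)\le2\text{ for all }a\in\Ex_Y(u)\}.
\]
Part (c) of the next lemma is a version of Behrstock's inequality~\cite{Be}.

\begin{lemma}\label{l:exit}
\begin{itemize}
\item[(a)] An exit of the median of three vertices is an exit of at least two of them.
\item[(b)] If $u\approx u'$ and $u,u'\notin Y$, then $\Ex_Y(u)\subseteq\Op_Y(u')$.
\item[(c)] Let $Y,Z$ be distinct intersecting cones. If $u\notin Y\cap Z$ and $Z\notin\Ex_Y(u)$, then
$u\notin Z$ and $\Ex_Z(u)\subseteq U_Z(Y)\subseteq\Op_Z(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (M1), a door containing the median contains two of the three vertices.

(b) It suffices to show that $\rho_Y(D,D')\le2$ for any doors $D\ni u$ and $D'\ni u'$ of $Y$. This is
clear if they intersect. Otherwise, they are not complementary, since both miss $Y$. So some cone
$Z\ne Y$ meets both. By (M3), either $Z$ is a port of $Y$ or it is contained in a door of $Y$. In both
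cases some port meets $D$ and $D'$.

(c) Suppose that $\pi_Z(u)\notin Y$, and let $D$ be a door of $Y$ containing $\pi_Z(u)$. Then $D$ cuts
$Z$, so $u\in D$ by (M2). Thus $Z\in\Ex_Y(u)$, a contradiction. Therefore $\pi_Z(u)\in Y\cap Z$, and in
particular $u\notin Z$. The piece of any door of $Z$ containing $u$ contains $\pi_Z(u)$. So such a door
is adjacent to the port $Y$ of $Z$, which gives the first inclusion. The second one follows because
$\delta_Z\le2$ on $U_Z(Y)$.
\end{proof}

\subsection{The graph of states}
A \emph{state} $\xi$ consists of a \emph{base vertex} $u$ of $M$ and, for every cone $Y$, of two sets
$E_Y\subseteq O_Y$ of ports of $Y$, subject to the following conditions:
\begin{itemize}
\item[(S1)] if $u\notin Y$, then $E_Y=\Ex_Y(u)$ and $O_Y=\Op_Y(u)$;
\item[(S2)] $\delta_Y(a,b)\le2$ and $\delta_Y(b,b')\le4$ for all $a\in E_Y$ and $b,b'\in O_Y$;
\item[(S3)] $\pi_Y(u)\in Q_Y(b)$ for all $b\in O_Y$;
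\item[(S4)] if $Y,Z$ are distinct intersecting cones and $Z\notin E_Y$, then
$E_Z\subseteq U_Z(Y)\subseteq O_Z$.
\end{itemize}
One can think of $E_Y$ as the ports through which the state has left $Y$, and of $O_Y$ as the ports
which are open to its neighbors. We write $E_Y(\xi)$ and $O_Y(\xi)$ when the state has to be specified.
By (S1), we always have $\Ex_Y(u)\subseteq E_Y$. By (S2),
\begin{equation}\label{e:six}
\rho_Y(b,b')\le6\quad\text{for all }b,b'\in O_Y.
\end{equation}

\begin{lemma}\label{l:auto}
Suppose that $u$ and sets of ports $E_Y,O_Y$ satisfy \textup{(S1)}. Then $E_Y\subseteq O_Y$,
\textup{(S2)}, and \textup{(S3)} hold for all cones $Y$ with $u\notin Y$, and \textup{(S4)} holds for
all pairs $Y,Z$ with $u\notin Y\cap Z$.
\end{lemma}

\begin{proof}
Let $u\notin Y$. The inclusion is Lemma~\ref{l:exit}(b) with $u'=u$, and the first inequality of (S2) is
the definition of $\Op_Y(u)$. Let $D$ be a door of $Y$ containing $u$. Every $b\in O_Y$ satisfies
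$\rho_Y(D,b)\le2+\eps(b)\le3$. This gives the second inequality of (S2). It also gives (S3), since
$\pi_Y(u)\in\pi_Y(D)$. The assertion about (S4) follows from $\Ex_Y(u)\subseteq E_Y$ and
Lemma~\ref{l:exit}(c).
\end{proof}

So to define a state it is enough to specify, and to check, the sets attached to the cones containing
its base vertex. For states $\xi,\xi'$ with base vertices $u,u'$, set $\xi\simeq\xi'$ if
\[
u\approx u',\qquad E_Y(\xi)\subseteq O_Y(\xi'),\qquad E_Y(\xi')\subseteq O_Y(\xi)\qquad
\text{for all }Y\in\Y.
\]
This relation is reflexive and symmetric. It defines a possibly disconnected graph on which $F$ acts.

Each vertex $u$ of $M$ is the base vertex of a \emph{basic state} $\xi_u$, defined as follows. For
$Y\ni u$, let $E_Y=\emptyset$, and let $O_Y$ consist of the ports $b$ such that
$\rho_Y(a,b)\le1+\eps(b)$ for some port $a$ whose piece contains $u$. Any two such ports $a$ are equal
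or adjacent, so $\delta_Y\le3$ on $O_Y$ and (S2) holds. Condition (S3) is clear. Condition (S4) holds
because, for $u\in Y\cap Z$, the piece of the port $Y$ of $Z$ contains $u$.

If $u$ and $u'$ are adjacent in $M$, then $\xi_u\simeq\xi_{u'}$. Indeed, by symmetry it suffices to check
that $E_Y(\xi_{u'})\subseteq O_Y(\xi_u)$. This is trivial if $u'\in Y$, and it is Lemma~\ref{l:exit}(b) if
$u,u'\notin Y$. If $u\in Y$ and $u'\notin Y$, it holds because the piece of any door containing $u'$
contains $u$. Hence all basic states lie in one connected component, which is $F$-invariant. We denote it
by $\Gamma$, and we let $\Delta$ be the clique graph of $\Gamma$.

\begin{proposition}\label{p:maj}
The graph $\Gamma$ has a majority function. Consequently, $\Delta$ is finitely Helly.
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be states with base vertices $u_1,u_2,u_3$, and let $u$ be the median of these
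vertices. We define $\xi=m(\xi_1,\xi_2,\xi_3)$ with base vertex $u$. For $Y\ni u$, let $E_Y(\xi)$ consist
of the ports lying in at least two of the sets $E_Y(\xi_i)$, and let $O_Y(\xi)$ consist of the ports lying
in at least two of the sets $O_Y(\xi_i)$. For the other cones use (S1). We will repeatedly use the fact
that any two pairs of indices in $\{1,2,3\}$ intersect.

\begin{claim}
$\xi$ is a state.
\end{claim}

\begin{proof}
By Lemma~\ref{l:auto}, we need only consider cones $Y,Z$ containing $u$. Clearly
$E_Y(\xi)\subseteq O_Y(\xi)$. Each inequality of (S2) involves two ports, and for some $i$ both belong to
the corresponding sets of $\xi_i$. So (S2) holds. If $b\in O_Y(\xi)$, then $\pi_Y(u_i)\in Q_Y(b)$ for two
indices $i$, so $\pi_Y(u)\in Q_Y(b)$ by (M1) and (M2). Finally, let $Z\ne Y$ and $Z\notin E_Y(\xi)$. Then
$Z\notin E_Y(\xi_i)$ for two indices $i$. For these indices,
$E_Z(\xi_i)\subseteq U_Z(Y)\subseteq O_Z(\xi_i)$. Therefore
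$E_Z(\xi)\subseteq U_Z(Y)\subseteq O_Z(\xi)$.
\end{proof}

\begin{claim}\label{c:edge}
If $\xi_i\simeq\xi_i'$ for $i=1,2,3$, then $\xi\simeq\xi':=m(\xi_1',\xi_2',\xi_3')$.
\end{claim}

\begin{proof}
The base vertices $u,u'$ of $\xi,\xi'$ are close by Lemma~\ref{l:close}(a). Let $Y$ be any cone and let
$a\in E_Y(\xi)$. By symmetry, it suffices to show that $a\in O_Y(\xi')$. The port $a$ lies in
$E_Y(\xi_i)$ for two indices $i$: by definition if $u\in Y$, and by Lemma~\ref{l:exit}(a) otherwise. For
these indices, $a\in O_Y(\xi_i')$. If $u'\in Y$, we are done.

Let $u'\notin Y$ and pick any $b\in\Ex_Y(u')$. By Lemma~\ref{l:exit}(a), $b\in E_Y(\xi_i')$ for two
indices $i$. So for some $i$ we have both $b\in E_Y(\xi_i')$ and $a\in O_Y(\xi_i')$, whence
$\delta_Y(b,a)\le2$ by (S2). This shows that $a\in\Op_Y(u')=O_Y(\xi')$.
\end{proof}

If two of the three states coincide, then $m$ returns that state. If $\xi_1,\xi_2,\xi_3\in\Gamma$, then by
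Claim~\ref{c:edge} a path from $\xi_2$ to $\xi_1$ yields a path from $\xi$ to
$m(\xi_1,\xi_1,\xi_3)=\xi_1$. Thus $m$ restricts to a majority function on $\Gamma$, and
Lemma~\ref{l:maj} applies.
\end{proof}

\subsection{Cliques of cones}
For a cone $Y$, let $K_Y$ be the set of all states $\xi$ with $E_Y(\xi)=\emptyset$. Their base vertices lie
in $Y$, and $\xi_u\in K_Y$ for all $u\in Y$. So $K_Y$ determines $Y$, and clearly $gK_Y=K_{gY}$.

\begin{lemma}\label{l:clique}
The set $K_Y$ is a maximal clique of $\Gamma$. For every other maximal clique $K$, some port of $Y$ belongs
to $O_Y(\xi)$ for all $\xi\in K$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'\in K_Y$. Their base vertices lie in $Y$, so they are close. We check that
$E_Z(\xi)\subseteq O_Z(\xi')$ for each cone $Z$. This is trivial for $Z=Y$, and it is
Lemma~\ref{l:exit}(b) if $Z$ is disjoint from $Y$. For the remaining cones, (S4) gives
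$E_Z(\xi)\subseteq U_Z(Y)\subseteq O_Z(\xi')$. Thus $K_Y$ is a clique. It lies in $\Gamma$, since it
contains a basic state.

Suppose that a state $\eta\notin K_Y$ is adjacent to all states of $K_Y$. Pick $a\in E_Y(\eta)$,
$\xi\in K_Y$, and $n\in N_Y\setminus\{1\}$. Then $a$ lies in both $O_Y(\xi)$ and $O_Y(n^{-1}\xi)$, so
$a,na\in O_Y(\xi)$. By~\eqref{e:six}, this contradicts Lemma~\ref{l:ports}(c). Hence $K_Y$ is maximal.

Any other maximal clique $K$ contains a state $\eta\notin K_Y$. Every port in the nonempty set $E_Y(\eta)$
has the required property.
\end{proof}

We can now finish the proof of Theorem~\ref{B}.

\begin{proof}[Proof of Theorem~\ref{B}]
The graph $\Delta$ is finitely Helly by Proposition~\ref{p:maj}, and the $K_Y$ are distinct vertices of
$\Delta$ by Lemma~\ref{l:clique}.

We first prove (ii). Suppose that $K_0\simeq K_1\simeq\cdots\simeq K_4=nK_0$ in $\Delta$, where
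$n\in N_Y\setminus\{1\}$ and all $K_i$ differ from $K_Y$. For each $i$, choose a port $a_i$ as in
Lemma~\ref{l:clique} for $K_i$; we may take $a_4=na_0$. The cliques $K_i$ and $K_{i+1}$ share a state, so
$\rho_Y(a_i,a_{i+1})\le6$ by~\eqref{e:six}. Hence $\rho_Y(a_0,na_0)\le24$, contrary to
Lemma~\ref{l:ports}(c).

It remains to prove the finiteness assertions. By (S1), (S3), and Lemma~\ref{l:ports}(a,b), only finitely
many states have a given base vertex. Therefore $F$ acts on $\Gamma$ with finite vertex stabilizers and
finitely many orbits of vertices, and $N_Y$ has finitely many orbits on $K_Y$.

Let $K$ be a maximal clique which is not of the form $K_Y$, and let $u,u'$ be the base vertices of two of
its states. If $u$ and $u'$ lie in a common cone $Y$, then by Lemma~\ref{l:clique} and (S3) they lie in a
common set $Q_Y(a)$. Otherwise Lemma~\ref{l:close}(b) applies. In both cases, $d(u,u')$ is bounded by a
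constant independent of $K$. It follows that $K$ is finite, and hence has finite stabilizer. It also follows
that each state belongs to finitely many such cliques, and so to finitely many maximal cliques altogether.
Consequently, $K$ has finite degree in $\Delta$, the group $N_Y$ has finitely many orbits on the neighbors
of $K_Y$, and $F$ has finitely many orbits of vertices on $\Delta$.
\end{proof}

\section{Rotations of Helly graphs}\label{s:rot}

In this section we prove Theorem~\ref{C}. We fix a rotation system satisfying (R) on an arbitrary finitely
Helly graph $\Delta$.

A \emph{windmill} is a pair $(W,G)$, where $W$ is a full set of $\Delta$ and $G$ is a subgroup of $N$ which
preserves $W$ and contains $N_x$ for all $x\in W$. Its \emph{extension} is the pair $(W',G')$ given by
\[
G'=\langle G,\ N_c: c\in W^+\setminus W\rangle,\qquad W'=G'W^+.
\]

\begin{proposition}\label{p:wind}
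The extension of a windmill $(W,G)$ is a windmill. Moreover:
\begin{itemize}
\item[(i)] if $x,y\in W^+$ and $y=gx$ with $g\in G'$, then $g\in N_yG$;
\item[(ii)] if $x\in W^+$, $y\in W'$, and $x\simeq y$, then $y\in N_xW^+$.
\end{itemize}
\end{proposition}

\begin{proof}
We describe how the translates of $W^+$ fit together. A \emph{sheet} is a coset $\sigma=gG$ with $g\in G'$.
We set $W_\sigma=gW$ and $P_\sigma=gW^+$; both sets are full by Lemma~\ref{l:full}. A \emph{joint} is a pair
$\tau=(c,N_c\sigma)$, where $\sigma$ is a sheet, $c\in P_\sigma\setminus W_\sigma$, and $N_c\sigma$ is the
orbit of $\sigma$ under $N_c\le G'$. We set $P_\tau=\{c\}$.

Let $\T$ be the bipartite graph in which a joint $(c,N_c\sigma)$ is adjacent to the sheets of $N_c\sigma$.
The joints adjacent to a sheet $\sigma$ correspond bijectively to the vertices of
$P_\sigma\setminus W_\sigma$. The group $G'$ acts on $\T$, transitively on the sheets. Its generating
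subgroups preserve the component of the sheet $\sigma_0=G$, so $\T$ is connected.

Fix a vertex $v$ of $\Delta$. Define the \emph{height} of a node $t$ of $\T$ by $f_v(t)=d(v,P_t)$. Orient the
edge between a sheet $\sigma$ and a joint $\tau=(c,N_c\sigma)$ as $\sigma\to\tau$ if $c$ is a gate of $v$ in
$P_\sigma$, that is, if $d(v,x)=d(v,c)+d(c,x)$ for all $x\in P_\sigma$. Otherwise, orient it as
$\tau\to\sigma$. A joint with $c=v$ has no outgoing edge.

\begin{claim}\label{c:out}
Every node of $\T$ has at most one outgoing edge.
\end{claim}

\begin{proof}
For sheets this is the uniqueness of gates. Suppose that a joint $(c,N_c\sigma)$ points to two sheets
$\sigma$ and $n\sigma$, where $n\in N_c\setminus\{1\}$. Let $d=d(v,c)\ge1$. Some $x\in P_\sigma$ satisfies
$d(v,x)<d+d(c,x)$, and $x\ne c$. The balls $B_d(v)$, $B_{d(c,x)-1}(x)$, and $B_1(c)$ intersect pairwise and
meet $P_\sigma$. Since $P_\sigma$ is full, it contains a neighbor $a$ of $c$ with $d(v,a)\le d$. Likewise,
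$P_{n\sigma}$ contains a neighbor $a'$ of $c$ with $d(v,a')\le d$.

By Lemma~\ref{l:full}, there is $w\in W_\sigma$ with $c,a,n^{-1}a'\in B_1(w)$. It is a neighbor of $c$,
because $c\notin W_\sigma$. The balls $B_{d-1}(v)$, $B_1(a)$, and $B_1(a')$ intersect pairwise, so they have a
common vertex $y$, and $y\ne c$. Now $w\simeq a\simeq y\simeq a'\simeq nw$, and none of these vertices is $c$.
This contradicts (R).
\end{proof}

\begin{claim}\label{c:tree}
The graph $\T$ is a tree, and all its edges are directed towards a single node, the \emph{sink}. Heights do
not increase along directed edges. If a joint $\tau$ points to a sheet $\sigma$, then either $\sigma$ is the
sink or $f_v(\sigma)<f_v(\tau)$.
\end{claim}

\begin{proof}
If $\sigma\to\tau$, then $f_v(\sigma)=f_v(\tau)$. If $\tau\to\sigma$, then $f_v(\sigma)\le f_v(\tau)$. If
$\tau\to\sigma\to\tau'$, then $P_\tau$ is a vertex of $P_\sigma$ other than the gate, so
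$f_v(\tau')=f_v(\sigma)<f_v(\tau)$. Hence there is no infinite directed walk. By Claim~\ref{c:out}, any cycle
of $\T$ would be directed, so $\T$ is a tree. The maximal directed walks starting at two adjacent nodes end at
the same node. Since $\T$ is connected, there is exactly one sink.
\end{proof}

In particular, the sink has minimum height. To prove (i), take $v=y$. The sheets $\sigma_0$ and $g\sigma_0$
have height zero. If they coincide, then $g\in G$. A sheet of height zero either is the sink, or points to a
joint with vertex $y$, which is then the sink. So if the two sheets are distinct, they are adjacent to the same
joint $(y,N_y\sigma_0)$, and $g\in N_yG$.

To prove (ii), again take $v=y$, and assume that $y\notin W^+$. Then $\sigma_0$ has height one, while the sink
has height zero. So $\sigma_0$ points to a joint $\tau$, whose vertex is the gate of $y$ in $W^+$. This gate is
$x$. The joint $\tau$ has height one, so it points to a sheet $n\sigma_0$ with $n\in N_x$. By
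Claim~\ref{c:tree}, this sheet has height zero, that is, $y\in nW^+$.

Clearly, $G'$ preserves $W'$ and contains $N_x$ for all $x\in W'$. It remains to show that $W'$ is full. Let
$B^1,\ldots,B^k$ be pairwise intersecting balls meeting $W'$, with centers $v_1,\ldots,v_k$. Let $\T_i$ be the
set of nodes $t$ such that $P_t$ meets $B^i$. It is a nonempty sublevel set of $f_{v_i}$. By
Claim~\ref{c:tree}, it is a subtree containing the sink of $v_i$.

\begin{claim}\label{c:pair}
The subtrees $\T_1,\ldots,\T_k$ intersect pairwise.
\end{claim}

\begin{proof}
Suppose that $\T_1\cap\T_2=\emptyset$. If a joint belongs to $\T_i$, then so do all its neighbors. Hence the
shortest path from $\T_1$ to $\T_2$ starts and ends at sheets, and it contains a joint $\tau$ belonging to
neither subtree. Let $c$ be the vertex of $\tau$, and let $\sigma_i$ be the neighbor of $\tau$ in the direction
of $\T_i$, for $i=1,2$. Then $\sigma_2=n\sigma_1$ with $n\in N_c\setminus\{1\}$.

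Let $C_i$ be the ball of radius $d(v_i,c)-1$ around $v_i$. It contains $B^i$, does not contain $c$, and meets
$B_1(c)$. In the orientation defined by $v_i$ we have $\tau\to\sigma_i$. Either $\sigma_i$ is the sink, and so
belongs to $\T_i$, or it has smaller height than $\tau$. In both cases $P_{\sigma_i}$ meets $C_i$. Since
$P_{\sigma_i}$ is full, there is a vertex $a_i\in P_{\sigma_i}\cap C_i\cap B_1(c)$.

By Lemma~\ref{l:full}, some neighbor $w_1\in W_{\sigma_1}$ of $c$ satisfies $a_1,n^{-1}a_2\in B_1(w_1)$. Set
$w_2=nw_1$, so that $a_2\simeq w_2$. The balls $C_1$, $C_2$, and $B_1(c)$ intersect pairwise; let $b$ be a common
vertex. For $i=1,2$, the balls $C_i$, $B_1(w_i)$, and $B_1(b)$ intersect pairwise, namely in $a_i$, $b$, and $c$.
Let $b_i$ be a common vertex. Then $w_1\simeq b_1\simeq b\simeq b_2\simeq nw_1$, and none of these vertices is
$c$. This contradicts (R).
\end{proof}

By Claim~\ref{c:pair} and the Helly property of subtrees, some node $t$ belongs to all $\T_i$. The set $P_t$ is
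full and meets all the balls $B^i$. Hence they have a common vertex in $P_t\subseteq W'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $q:\Delta\to\Delta/N$ be the quotient map, and fix a vertex $o$ of $\Delta$. Let
$(W_0,G_0)=(\{o\},N_o)$, and let $(W_{r+1},G_{r+1})$ be the extension of $(W_r,G_r)$. By
Proposition~\ref{p:wind}, these are windmills. Since $B_r(o)\subseteq W_r$, the groups $G_r$ exhaust $N$. Every
edge at $q(x)$ lifts to an edge at $x$, so by induction
\[
q(W_r^+)=q(W_{r+1})=B_{r+1}(q(o)).
\]
We assert that
\begin{equation}\label{e:desc}
\text{if $x,y\in W_r^+$ and $y=gx$ with $g\in N$, then $g\in N_yG_r$ and $y\in G_rx$.}
\end{equation}
Indeed, suppose that $g\in G_{s+1}$ with $s\ge r$. By Proposition~\ref{p:wind}(i), $g=nh$ with $n\in N_y$ and
$h\in G_s$. Then $y=n^{-1}y=hx$, and~\eqref{e:desc} follows by induction on $s$. Taking $r=0$ and $x=y=o$, we
obtain $\Stab_N(o)=N_o$.

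Since $o$ is arbitrary, by Lemma~\ref{l:dom} it remains to verify (D) in $\Delta/N$ for the base vertex $q(o)$.
Let $\bar x$ be at distance $r+1$ from $q(o)$, and let $\bar A\subseteq B_1(\bar x)\cap B_{r+1}(q(o))$ be finite.
Choose a lift $x\in W_r^+$ of $\bar x$. For $\bar a\in\bar A$, choose a lift $a\simeq x$ and a lift
$a_0\in W_r^+$. Both belong to $W_{r+1}^+$, so~\eqref{e:desc} gives $a\in G_{r+1}a_0\subseteq W_{r+1}$. By
Proposition~\ref{p:wind}(ii), after applying an element of $N_x$ to $a$, we may assume that $a\in W_r^+$.

Thus $\bar A$ lifts to a finite set $A\subseteq B_1(x)\cap W_r^+$. By Lemma~\ref{l:full}, some $w\in W_r$ satisfies
$A\cup\{x\}\subseteq B_1(w)$. The vertex $q(w)\in B_r(q(o))$ is the one required by (D).
\end{proof}

\section{Properties of cubical small cancellation groups}\label{s:groups}

We now put the two parts together.

\begin{proof}[Proof of Theorem~\ref{A}]
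Let $\Delta$ be the graph of Theorem~\ref{B}. Assign the group $N_Y$ to the vertex $K_Y$, and the trivial group to
every other vertex. This is a rotation system for the action of $N$, and it satisfies (R) by
Theorem~\ref{B}(ii). By Theorem~\ref{C}, the graph $\Delta/N$ is finitely Helly. By Theorem~\ref{B}(i), it is
locally finite, and hence Helly.

The group $F/N$ acts on $\Delta/N$ with finitely many orbits of vertices. The stabilizer of the orbit of a vertex
$K$ is the image of $\Stab_F(K)$ in $F/N$. For $K=K_Y$ this image is a quotient of the finite group
$\Stab_F(Y)/N_Y$, and for the other vertices $\Stab_F(K)$ is itself finite. So the action is geometric. The
statement about cubical presentations follows from Subsection~\ref{ss:cones} and the fact that $C'(1/24)$ implies
$C(25)$.
\end{proof}

By~\cite[Theorem 1.5]{CCGHO}, every Helly group has the properties listed in the next corollary. Hence:

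\begin{corollary}\label{cor:prop}
The group of a compact $C(25)$ cubical presentation is biautomatic; in particular, it has at most quadratic Dehn
function and solvable conjugacy problem. It acts geometrically on a proper injective metric space, admits an
EZ-boundary, and has contractible asymptotic cones. It satisfies the Farrell--Jones conjecture with finite wreath
products and the coarse Baum--Connes conjecture.
\end{corollary}

Theorem~\ref{A} also applies to all sufficiently deep fillings along convex subgraphs with bounded pieces.

\begin{corollary}\label{cor:fill}
Let $F$ act geometrically on a median graph. Let $Y_1,\ldots,Y_k$ be convex subgraphs in distinct orbits, on which
their stabilizers act cocompactly. Suppose that the pieces of the family of all their translates have uniformly
bounded diameter. Then there is a finite set $S\subseteq F\setminus\{1\}$ such that
$F/\langle\langle N_1,\ldots,N_k\rangle\rangle$ is Helly for all finite-index normal subgroups
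$N_i\trianglelefteq\Stab_F(Y_i)$ disjoint from $S$.
\end{corollary}

\begin{proof}
Let $\ell$ bound the diameters of the pieces. The nontrivial elements of $\Stab_F(Y_i)$ which move some vertex of
$Y_i$ by at most $24\ell$ form finitely many conjugacy classes of $\Stab_F(Y_i)$. Let $S$ contain a representative
of each of these classes, for every $i$. Discard the $Y_i$ for which $N_i$ is trivial. The translates of the
remaining ones, with the conjugates of the $N_i$, form a cone system satisfying $C(25)$.
\end{proof}

Finally, we show that the constant in Theorem~\ref{A} cannot be replaced by $6$. Let
$F=\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$ act on its Cayley graph, the $3$-regular tree. Let the cones be
the lines $Y=g\langle s_i,s_j\rangle$, $i\ne j$, with $N_Y=g\langle(s_is_j)^3\rangle g^{-1}$. Each piece is a vertex
or an edge, and each nontrivial element of $N_Y$ translates $Y$ by at least $6$. So this cone system satisfies
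$C(6)$. The quotient $F/N$ is the $(3,3,3)$ triangle group, which is not Helly by a theorem of Hoda~\cite{Ho}.

\section{Conclusions and open questions}\label{s:concl}

We have shown that an absolute small cancellation constant makes quotients of cubulated groups Helly, whether or not
they remain cubulated. Our proof does not reach the conditions $C(9)$, $C(14)$, or $C'(1/12)$, which suffice for
several other parts of the theory. The number $25=4\cdot6+1$ comes from the path length in (R) and the
bound~\eqref{e:six}, and both may be improvable.

\begin{problem}
What is the least $p$ such that $F/N$ is Helly for every cone system satisfying $C(p)$? We have shown that
$7\le p\le25$.
\end{problem}

It is also asked in~\cite[Section 9]{CCGHO} when small cancellation quotients of arbitrary Helly groups are Helly.
Theorem~\ref{C} is available in that generality, but our proof of Theorem~\ref{B} depends on halfspaces.

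\begin{problem}
Does Theorem~\ref{B} have an analog for strongly contracting subgraphs of Helly graphs? In particular, if $g$ is a
Morse element of a Helly group $F$, is $F/\langle\langle g^n\rangle\rangle$ Helly for infinitely many $n$?
\end{problem}

\end{document}
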